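\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Law}{\mathcal L}
\newcommand{\Wass}{\mathsf W}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
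\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The One-Sample Surrogate for Every Convex Penalty\\ under a Sharp Condition on the Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Louart, Tiomoko and Liao showed that a surrogate built from one Gaussian vector gives the mean and prediction variance of a high-dimensional empirical risk minimizer. They assume a Poincar\'e inequality for the data, and a penalty that is either strongly convex or the Lasso. We prove that, when its calibration is nondegenerate, the surrogate gives the whole law of the minimizer: the two can be coupled at vanishing normalized distance. For losses with local curvature and features with a small-ball property, this holds for every closed convex penalty and for all minimizers at once. For strongly convex penalties the loss need not be smooth. The Poincar\'e inequality is replaced by the weak law of large numbers for quadratic forms, and we show that this condition is necessary. Under an operator-norm bound on the design, the surrogate also gives the signed support of the Lasso up to $o(n)$ coordinates.
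\end{abstract}

\section{Introduction}
Given independent copies $(x_i,y_i)_{i\le n}$ of a pair $(x,y)$ with $x\in\R^p$ and $p=O(n)$, consider the minimizers of
\begin{equation}\label{eq:erm}
 \mathcal F(w):=\rho(w)+\sum_{i=1}^nL_{y_i}(x_i^\top w/\sqrt n).
\end{equation}
The losses are convex. The penalty $\rho:\R^p\to\R\cup\{+\infty\}$ is proper, closed and convex, so it may encode constraints or vanish identically. No model links $y$ to $x$.

Put $\Sigma_x:=\E[xx^\top]$. \citet{ZLTL} proposed to describe the minimizer $\widehat W$ by the \emph{one-sample surrogate}
\begin{equation}\label{eq:surrogate}
 W_\ast(G):=\argmin_w\Big\{\rho(w)+\frac{\nu_\ast}2w^\top\Sigma_xw+\beta_\ast G^\top w-\sqrt n\,\eta_\ast^\top w\Big\},
 \qquad G\sim N(0,\Sigma_x),
\end{equation}
whose coefficients solve a deterministic system involving the law of $(x,y)$. Their main result, Theorem~4, matches the normalized mean and the prediction variance of the two vectors. Their final section leaves three questions open: whether weaker concentration suffices, how to describe all minimizers when there are several, and whether supports transfer. We address all three by proving that $\widehat W$ and $W_\ast(G)$ are close as random vectors.

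\section{Main contributions and comparison with prior work}

\paragraph{The whole law, for every convex penalty.}
Theorem~\ref{thm:main} couples the sample with $G$ so that every near-minimizer of \eqref{eq:erm} is close to $W_\ast(G)$. In the setting of \citet{ZLTL} it needs neither branch of their Assumption~3, which asks for strong convexity or for the Lasso with anti-concentration. Thus it covers, for example, the group Lasso, SLOPE, total variation, the nuclear norm, convex constraints and $\rho=0$, whenever the calibration is nondegenerate. It also admits the squared loss and, with a strongly convex penalty, the hinge and absolute losses. For Gaussian features, general penalties and distributional limits are accessible through Gaussian comparison \citep{TAH,MM,CMW}. Earlier descriptions that retain a non-Gaussian score concern smooth strongly convex penalties \citep{YLTL} or particular feature models \citep{MaiLiao,Wen}.

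\paragraph{A necessary and sufficient condition on the features.}
Our concentration hypothesis is that bounded quadratic forms of the whitened feature fluctuate by $o(n)$. \citet{Yaskov} showed that this characterizes the Marchenko--Pastur law for all projections of the feature. It allows discrete and heavy-tailed laws, which have no Poincar\'e inequality. Theorem~\ref{thm:necessity} shows that it cannot be weakened.

\citet[discussion of (3.16)]{HanShen} asked whether this condition implies universality of regularized regression. Corollary~\ref{cor:ls} gives a positive answer under our integrability, curvature and nondegeneracy assumptions. The closest earlier result is that of \citet{Ghane}. They assume an $L^2$ form of the condition and sixth moments, and treat the squared loss with strongly convex penalties subject to a third-derivative condition. \citet{KoehlerSohn} treat constrained least squares under variance bounds for quadratic functions, and \citet{LahirySur} treat block-dependent coordinates. The universality theorem of \citet{MontanariSaeed} assumes that the relevant projections of $x$ are nearly Gaussian, which we do not.

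\paragraph{Supports and signs.}
Theorem~\ref{thm:support} shows that an explicit function $\widehat G$ of the sample, with $\widehat W=W_\ast(\widehat G)$, is close to a Gaussian vector. For the Lasso and the elastic net this transfers the signed support. Its hypotheses follow from those of \citet{ZLTL}. The use of the subgradient to control supports follows \citet{MM} and \citet{CMW}.

\paragraph{Origin of the tools.}
From \citet{ZLTL} we take the calibrated interpolation path, the computation of insertion costs by Gaussian translation and Fenchel duality, and the change of variables in Lemma~\ref{lem:contiguity}. Leave-one-out analysis under concentration hypotheses goes back to \citet{ElKaroui}. Perturbing the penalty inside a Lindeberg argument is a standard device \citep{HuLu,MontanariSaeed}. Two ingredients appear to be new. One is a transport estimate that uses a central limit theorem only at the start of the path. The other is a volume argument that excludes flat directions without any structure on $\rho$.

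\paragraph{Organization.}
Section~\ref{sec:results} contains the statements and Section~\ref{sec:mechanism} describes the method. Appendices~\ref{app:start}--\ref{app:transport} prove the transport estimate. Appendices~\ref{app:gaps} and~\ref{app:flat} exclude flat directions. Appendices~\ref{app:main} and~\ref{app:necessity} complete the proofs.

\section{Setting and theoretical results}\label{sec:results}

\subsection{Calibration of the surrogate}
Assume $\Sigma_x$ is finite and invertible. Write $|\cdot|$ for the Euclidean norm and
\[
 \|w\|:=(w^\top\Sigma_xw/n)^{1/2}.
\]
Let $Z\sim N(0,1)$ be independent of $(x,y)$. A \emph{calibration} consists of $\mu_\ast,\eta_\ast\in\R^p$ and $\alpha_\ast,\kappa_\ast,\beta_\ast,\nu_\ast>0$ such that, with $U:=x^\top\mu_\ast+\alpha_\ast Z$ and $\xi:=(U-\prox_{\kappa_\ast L_y}(U))/\kappa_\ast$,
\begin{equation}\label{eq:calibration}
\begin{gathered}
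 \beta_\ast^2=\E[\xi^2],\qquad \nu_\ast\alpha_\ast=\E[Z\xi],\qquad \eta_\ast=\nu_\ast\Sigma_x\mu_\ast-\E[x\xi],\\
 \mu_\ast=\frac{\E W_\ast}{\sqrt n},\qquad \alpha_\ast^2=\E\|W_\ast-\E W_\ast\|^2,\qquad
 \kappa_\ast=-\frac{\E[G^\top W_\ast]}{\beta_\ast n}.
\end{gathered}
\end{equation}
For smooth losses this is the system of \citet{ZLTL}, by Gaussian integration by parts. Their Theorem~1 gives existence and uniqueness for their class of losses and penalties.

\subsection{Asymptotic setting and assumptions}
Let $n\to\infty$ with $p\le Kn$, for a fixed $K\ge1$. The data law, losses and penalty may depend on $n$. The constants in the assumptions may not. A calibration is \emph{regular} if
\begin{equation}\label{eq:regular}
 \mu_\ast^\top\Sigma_x\mu_\ast\le K^2,\qquad \alpha_\ast,\kappa_\ast,\beta_\ast,\nu_\ast\in[1/K,K].
\end{equation}

\begin{assumption}[Loss]\label{ass:loss}
Each $L_y:\R\to[0,\infty)$ is convex and depends measurably on $y$. For every $T<\infty$, the variables $L_y(x^\top w/\sqrt n)$, indexed by $n$ and by $\|w\|\le T$, are uniformly integrable.
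\end{assumption}

\begin{assumption}[Weak law for quadratic forms]\label{ass:Q}
With $\tilde x:=\Sigma_x^{-1/2}x$,
\[
 q_n:=\sup_{A=A^\top,\ \|A\|_\op\le1}\frac1n\E|\tilde x^\top A\tilde x-\tr A|\longrightarrow0.
\]
\end{assumption}
This is equivalent to convergence in probability along every bounded sequence of matrices. It holds for independent centered coordinates satisfying Lindeberg's condition and for centered log-concave laws; see \citet{Yaskov}.

\begin{assumption}[Source of curvature]\label{ass:curv}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The function $\rho(w)-w^\top\Sigma_xw/(2K)$ is convex.
\item The penalty is arbitrary. The losses are $C^2$, and for each $T$ there is $c_L(T)>0$ with $c_L(T)\le L_y''\le1/c_L(T)$ on $[-T,T]$ for all $y$. For some $c_0>0$,
\begin{equation}\label{eq:smallball}
 \Pp(|\tilde x^\top u|\ge c_0|u|)\ge c_0\qquad\text{for all }u\in\R^p.
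\end{equation}
\end{enumerate}
\end{assumption}
Some condition like \eqref{eq:smallball} is unavoidable. Assumption~\ref{ass:Q} allows a coordinate that is nonzero only with probability $n^{-2}$. If that coordinate is unpenalized, then with high probability $\mathcal F$ does not depend on it.

Assumptions~1--2 of \citet{ZLTL}, with their spectral bounds on $\Sigma_x$, imply Assumptions~\ref{ass:loss}, \ref{ass:Q} and~\ref{ass:curv}(b). Indeed, their losses are uniformly Lipschitz, bounded at zero, and satisfy our curvature bounds. Their Lemma~B.1 gives $q_n=O(n^{-1/2})$ and bounded fourth moments of projections, hence \eqref{eq:smallball} by the Paley--Zygmund inequality. Their population condition then gives \eqref{eq:regular} for large $n$, by their Proposition~A.3 and the inequality $\beta_\ast^2\kappa_\ast\ge\nu_\ast\alpha_\ast^2$, which follows from monotonicity of $\partial\rho$.

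\subsection{The law of the minimizers}
For $\gamma\ge0$, let $\cM(\gamma):=\{w:\mathcal F(w)\le\inf\mathcal F+n\gamma\}$.

\begin{theorem}[Coupling with the surrogate]\label{thm:main}
Suppose Assumptions~\ref{ass:loss}--\ref{ass:curv} hold, and let $W_\ast$ be given by a regular calibration. Then $\Pp(\cM(0)\ne\emptyset)\to1$. The sample and $G$ can be coupled so that, for every deterministic sequence $0\le\gamma_n\to0$,
\[
 \sup_{w\in\cM(\gamma_n)}\|w-W_\ast(G)\|\longrightarrow0\qquad\text{in probability}.
\]
Under Assumption~\ref{ass:curv}(a), the minimizer $\widehat W$ is unique and $\E\|\widehat W-W_\ast(G)\|^2\to0$.
\end{theorem}

\begin{theorem}[Necessity of Assumption~\ref{ass:Q}]\label{thm:necessity}
Take any feature laws with $p=O(n)$ and $\Sigma_x\succ0$ for which Assumption~\ref{ass:Q} fails. Along a subsequence there are labels $y\in\{-1,0,1\}$ and a constant $\lambda_2>0$ with the following property. For
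\[
 L_y(u)=\log(1+e^{-yu}),\qquad \rho(w)=\frac{\lambda_2}2w^\top\Sigma_xw,
\]
Assumptions~\ref{ass:loss} and~\ref{ass:curv}(a) hold and a regular calibration exists, for a suitable $K$. However, there is no calibration and coupling for which $\|\widehat W-W_\ast(G)\|\to0$ in probability.
\end{theorem}

\subsection{Prediction, supports and universality}
Let $\widehat W$ be any measurable choice of minimizer, defined arbitrarily when there is none. Write $\Wass_1,\Wass_2$ for the Wasserstein distances.

\begin{corollary}[Prediction]\label{cor:prediction}
Under the assumptions of Theorem~\ref{thm:main}, let $(x,y)$ be a fresh pair.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is $1$-Lipschitz for $\|\cdot\|$, then $f(\widehat W)-\E f(W_\ast)\to0$ in probability.
\item For uniformly Lipschitz $f_y$ with $\E|f_y(0)|<\infty$, we have $\E_{x,y}f_y(x^\top\widehat W/\sqrt n)-\E f_y(U)\to0$ in probability. For $y\in\{-1,1\}$, the classification error given the sample is $\Pp(yU<0)+o_\Pp(1)$.
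\item If $\|\widehat W\|^2$ is uniformly integrable, then $\|\E\widehat W-\sqrt n\mu_\ast\|\to0$, $\E\|\widehat W-\E\widehat W\|^2-\alpha_\ast^2\to0$, and
\[
 \E_x\Wass_2^2\big(\Law(x^\top\widehat W/\sqrt n\mid x),N(x^\top\mu_\ast,\alpha_\ast^2)\big)\longrightarrow0.
\]
\end{enumerate}
\end{corollary}
The integrability in (iii) holds under Assumption~\ref{ass:curv}(a). It also holds for the Lasso in the setting of \citet{ZLTL}: their Lemma~F.3 bounds $\|\widehat W\|$ by a constant outside an event that contributes $o(1)$ to its second moment. So their Theorem~4 and Corollaries~5--6 are special cases.

\begin{theorem}[Gaussian field and signed support]\label{thm:support}
In addition to the assumptions of Theorem~\ref{thm:main}, suppose the losses have $K$-Lipschitz derivatives and
\begin{equation}\label{eq:opnorm}
 \Big\|\frac1n\sum_{i=1}^n\tilde x_i\tilde x_i^\top\Big\|_\op=O_\Pp(1).
\end{equation}
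Define
\[
 \widehat G:=\frac1{\beta_\ast}\Big(\sqrt n\,\eta_\ast-\nu_\ast\Sigma_x\widehat W+\frac1{\sqrt n}\sum_{i=1}^nx_iL_{y_i}'(x_i^\top\widehat W/\sqrt n)\Big).
\]
\begin{enumerate}[label=(\roman*)]
\item There is a coupling with $|\Sigma_x^{-1/2}(\widehat G-G)|/\sqrt n\to0$ in probability.
\item Suppose also that $K^{-1}I\preceq\Sigma_x\preceq KI$ and $\rho(w)=\lambda_1\|w\|_1+\lambda_2|w|^2/2$, with $\lambda_1>0$ and $0\le\lambda_2\le K$. Under the same coupling,
\[
 \frac1n\#\{j:\sign\widehat W_j\ne\sign W_{\ast,j}(G)\}\longrightarrow0\qquad\text{in probability},
\]
where $\sign0:=0$. If $\lambda_2=0$, then $|\operatorname{supp}\widehat W|/n-\nu_\ast\kappa_\ast\to0$ in probability.
\end{enumerate}
\end{theorem}
By \citet[Theorem~1]{Tikhomirov}, the sample covariance of $N\ge2p$ centered isotropic vectors $X_i$ with bounded fourth moments of projections has norm at most $C(1+\max_i|X_i|^2/N)$, with probability at least $1-1/p$. We may multiply the $\tilde x_i$ by random signs and add further copies to apply this. Hence \eqref{eq:opnorm} holds under the Poincar\'e and spectral hypotheses of \citet{ZLTL}, which give $\Var|\tilde x|\le C$ and so $\max_i|\tilde x_i|=O_\Pp(\sqrt n)$.

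\begin{corollary}[Universality of regularized least squares]\label{cor:ls}
Let $L_y(u)=(u-y)^2/2$ under the assumptions of Theorem~\ref{thm:main}. Let $\widehat W^{\rm G}$ be a minimizer for centered Gaussian pairs with the same second moments as $(x,y)$. Then $\|\widehat W-\widehat W^{\rm G}\|\to0$ in probability under a suitable coupling.
\end{corollary}
For this loss, Assumptions~\ref{ass:loss} and~\ref{ass:curv}(b) hold as soon as $y^2$ and the variables $(\tilde x^\top u)^2$, $|u|=1$, are uniformly integrable.

\section{Transport and volume mechanism}\label{sec:mechanism}

\subsection{Normalization and path}
In the rest of the paper we replace $x$ by $\tilde x$, unless we explicitly return to the original coordinates. Set
\[
 \theta:=\frac{\Sigma_x^{1/2}w}{\sqrt n},\quad g:=\frac{\Sigma_x^{-1/2}G}{\sqrt n},\quad R(\theta):=\frac{\rho(w)}n,\quad
 \mu:=\Sigma_x^{1/2}\mu_\ast,\quad \eta:=\Sigma_x^{-1/2}\eta_\ast,
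\]
and drop the stars from the four scalars. Then $\E[xx^\top]=I$, $g\sim N(0,I/n)$ and $|\theta|=\|w\|$. With $\ell_i(\theta):=L_{y_i}(x_i^\top\theta)$, the objective becomes $F:=R+n^{-1}\sum_{i\le n}\ell_i$. For $g$ independent of the sample, put
\begin{equation}\label{eq:Q}
 Q_k(\theta):=\Big(1-\frac kn\Big)\Big(\frac\nu2|\theta|^2-\eta^\top\theta\Big)+\sigma_kg^\top\theta,\qquad \sigma_k:=\beta\sqrt{1-k/n}.
\end{equation}
The surrogate is $\theta_\ast(g)=\argmin(R+Q_0)$. It is $(\beta/\nu)$-Lipschitz in $g$, and \eqref{eq:calibration} gives
\begin{equation}\label{eq:cal}
 \E\theta_\ast=\mu,\quad \E|\theta_\ast-\mu|^2=\alpha^2,\quad \E[g^\top\theta_\ast]=-\beta\kappa,\quad \E[x\xi]=\nu\mu-\eta.
\end{equation}
In particular $|\eta|\le\nu|\mu|+\beta$. At step $k$ of the path, the first $k$ observations are present and $Q_k$ stands in for the others.

\subsection{A defect that controls its own growth}
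Let $e_f(u;t):=\min_z\{f(z)+|u-z|^2/(2t)\}$ be the Moreau envelope. Write $e_y:=e_{L_y}$ and $\xi_y:=\partial_ue_y$. One step of the path changes the expected minimum by about $n^{-1}\E\cH$, where
\begin{equation}\label{eq:H}
 \cH(\theta,t):=\E_{x,y}e_y(x^\top\theta;t)-\frac\nu2|\theta|^2+\eta^\top\theta+\frac{\beta^2}2t
\end{equation}
is evaluated at the current minimizer and its scalar response. The true score $x^\top\theta$ appears here, with no Gaussian approximation. We measure the gradient of $\cH$ by the \emph{defect}
\begin{equation}\label{eq:defect}
 \fd(\theta):=|\nabla_\theta\cH(\theta,\kappa)|+\big|\,\|\xi_y(x^\top\theta;\kappa)\|_{L^2(x,y)}-\beta\,\big|.
\end{equation}
The law of the minimizer moves at a speed bounded by the mean defect and the error in the response. Since $\fd$ is Lipschitz, Gr\"onwall's inequality keeps all these quantities small if they are small initially. This holds for any convex background, so it can be applied conditionally on part of the sample.

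\subsection{Excluding flat directions}
Near the end of the path, the minimizer is almost stationary for $F$. To conclude we need $F$ to grow away from that point. A volume estimate shows that the set on which $R$ is almost affine has effective dimension at most about $\nu\kappa n$, and $\nu\kappa$ stays below one. This set depends on the data. While a Gaussian term remains, however, each observation is contiguous to one that is independent of the set. Most observations then remove one dimension each, and a reserved block removes what is left.

\section{Final discussion}
The results are qualitative and give no rate. Like \citet{ZLTL}, we assume that the calibration is nondegenerate. We do not study its existence beyond their setting. For penalties without strong convexity, the theorem excludes losses with affine pieces, such as the hinge and Huber losses. When Assumption~\ref{ass:Q} fails, it is natural to ask whether a surrogate with matrix coefficients in place of $\nu_\ast\Sigma_x$ and $\beta_\ast^2\Sigma_x$ is correct.

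\section*{Key proof table}
\begin{center}\small
\begin{tabular}{@{}p{0.38\linewidth}p{0.38\linewidth}l@{}}
\toprule
Result & Idea & Reference\\\midrule
The surrogate has small defect & Fresh scores are time-changed Brownian motions & Lemma~\ref{lem:start}\\
The law is preserved along the path & Perturbed values and Gr\"onwall & Proposition~\ref{prop:transport}\\
Growth is preserved along the path & Conditional transport of subgradients & Lemma~\ref{lem:transfer}\\
The penalty's flat set has small volume & Area formula for the proximal map & Lemma~\ref{lem:volume}\\
The objective has no long flat direction & Contiguity, volume decay, small balls & Proposition~\ref{prop:rigid}\\
\bottomrule
\end{tabular}
\end{center}

\appendix
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\section{The defect of the surrogate}\label{app:start}
In Appendices~\ref{app:start}--\ref{app:main}, Assumptions~\ref{ass:loss}--\ref{ass:Q} and \eqref{eq:regular} hold and $n$ is large. Constants $C$ do not depend on $n$. Let $B_r$ be the closed ball of radius $r$ about zero, let $\iota_{B_r}$ be its convex indicator, and put $M:=2K+2$. We often use $\Var f(g)\le\E|\nabla f(g)|^2/n$ and $\Pp(|g|\le2\sqrt K)\to1$.

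The envelope satisfies
\begin{equation}\label{eq:moreau}
\begin{gathered}
 \tfrac t2\xi_y(u;t)^2\le e_y(u;t)\le L_y(u),\qquad \partial_te_y=-\tfrac12\xi_y^2,\\
 t\,|\xi_y(u;t)-\xi_y(u';t')|\le|u-u'|+|t-t'|\,|\xi_y(u';t')|.
\end{gathered}
\end{equation}
For the last bound, note that $\xi':=\xi_y(u';t')$ is characterized by $\xi'\in\partial L_y(u'-t'\xi')$. Hence $\xi'=\xi_y(u'+(t-t')\xi';t)$, and $\xi_y(\cdot;t)$ is $1/t$-Lipschitz.

Isotropy gives $|\E[x\psi]|\le\|\psi\|_{L^2}$ for scalar $\psi$. Also
\[
 \nabla_\theta\cH=\E[x\xi_y(x^\top\theta;t)]-\nu\theta+\eta,\qquad \partial_t\cH=\tfrac12\big(\beta^2-\E\xi_y(x^\top\theta;t)^2\big).
\]
So $\nabla_\theta\cH(\cdot,\kappa)$ and $\fd$ are $C$-Lipschitz on $\R^p$, with $\fd(0)\le C$. On $B_{M+1}\times[\kappa/2,2\kappa]$,
\begin{equation}\label{eq:gradH}
 |\nabla_\theta\cH(\theta,t)|+|\partial_t\cH(\theta,t)|\le C\big(\fd(\theta)+|t-\kappa|\big).
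\end{equation}

\begin{lemma}[Fresh scores]\label{lem:clt}
Let $Y\in\R^p$ be a $\Lambda$-Lipschitz function of $g$, let $x$ be independent of $g$, and put $a^2:=\E|Y-\E Y|^2$. Then
\[
 \E_x\Wass_2^2\big(\Law(x^\top Y\mid x),N(x^\top\E Y,a^2)\big)\le\Lambda^2\big(q_n+4\sqrt{K/n}\big).
\]
\end{lemma}
\begin{proof}
Assume $\E Y=0$, and write $g=\mathsf B_1/\sqrt n$ for a Brownian motion $\mathsf B$. The Clark--Ocone formula gives $Y=Y_1$, where $Y_t=n^{-1/2}\int_0^tA_s\,\dd\mathsf B_s$ and $\|A_s\|_\op\le\Lambda$. Put $\Gamma:=\int_0^1A_sA_s^\top\dd s$. Then $\|\Gamma\|_\op\le\Lambda^2$ and $a^2\le K\Lambda^2$. By It\^o's formula,
\[
 |Y|^2-\frac{\tr\Gamma}n=\frac2{\sqrt n}\int_0^1Y_s^\top A_s\,\dd\mathsf B_s,
\]
which has second moment at most $4\Lambda^2a^2/n$. The Gaussian Poincar\'e inequality gives the same bound for $\Var|Y|^2$. Conditioning on $\Gamma$ and using Assumption~\ref{ass:Q},
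\[
 \E|x^\top\Gamma x/n-a^2|\le\Lambda^2q_n+4\Lambda a/\sqrt n.
\]
For fixed $x$, the Dambis--Dubins--Schwarz theorem gives $x^\top Y=\mathsf b_\tau$. Here $\mathsf b$ is a scalar Brownian motion and $\tau=x^\top\Gamma x/n$ is a bounded stopping time. Finally, $\E(\mathsf b_\tau-\mathsf b_{a^2})^2=\E|\tau-a^2|$.
\end{proof}

\begin{lemma}[Initial defect]\label{lem:start}
We have $\E\fd(\theta_\ast)\to0$.
\end{lemma}
\begin{proof}
All envelopes in this proof have parameter $\kappa$. The variable $N:=\|\xi_y(x^\top\theta_\ast)\|_{L^2(x,y)}$ is $C$-Lipschitz in $g$, so $\Var N\to0$. Lemma~\ref{lem:clt} gives $\E N^2=\beta^2+o(1)$. This treats the second term of \eqref{eq:defect}.

For the first term, put $Y:=\nabla_\theta\cH(\theta_\ast,\kappa)$. It is $C$-Lipschitz in $g$, and $\E|Y|^2\le C$. For $s\in[0,1]$, let
\[
 \alpha_s:=\|\theta_\ast+sY-\E[\theta_\ast+sY]\|_{L^2}=\alpha+\frac s\alpha\E[(\theta_\ast-\mu)^\top Y]+O(s^2).
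\]
Since $|e_y(u)-e_y(u')|\le(|\xi_y(u)|+|\xi_y(u')|)|u-u'|$, Lemma~\ref{lem:clt} and Cauchy--Schwarz give
\[
 \E e_y\big(x^\top(\theta_\ast+sY)\big)=\E e_y\big(x^\top(\mu+s\E Y)+\alpha_sZ\big)+o(1).
\]
Subtract the case $s=0$ and expand, using that $\xi_y$ is $1/\kappa$-Lipschitz. The left side gives $s\E[(Y+\nu\theta_\ast-\eta)^\top Y]+O(s^2)$. By \eqref{eq:cal} and $\E[Z\xi]=\nu\alpha$, the right side gives
\[
 s(\nu\mu-\eta)^\top\E Y+s\nu\E[(\theta_\ast-\mu)^\top Y]+O(s^2)=s\E[(\nu\theta_\ast-\eta)^\top Y]+O(s^2).
\]
Therefore $s\E|Y|^2\le Cs^2+o(1)$. Let $n\to\infty$ and then $s\downarrow0$.
\end{proof}

\section{Response and insertion cost}\label{app:response}
This appendix adapts Lemma~D.1 and Proposition~D.2 of \citet{ZLTL} to our hypotheses. Fix $\lambda\in(0,1)$. Call $(\Phi,\sigma)$ \emph{admissible} if $\sigma\in[\lambda,1/\lambda]$ and $\Phi$ is proper, closed and $\lambda$-strongly convex, with domain in $B_{M+1}$. All estimates below are uniform over admissible pairs. Put
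\[
 V(h):=\min_\theta\{\Phi(\theta)+h^\top\theta\}.
\]
The minimizer $\theta(h)=\nabla V(h)$ is $1/\lambda$-Lipschitz, and $J:=-\nabla^2V$ satisfies $0\preceq J\preceq I/\lambda$ almost everywhere. The \emph{response} is $\varkappa:=\E\tr J(\sigma g)/n$. Gaussian integration by parts gives
\begin{equation}\label{eq:response}
 \varkappa=-\frac{\E[g^\top\theta(\sigma g)]}\sigma,\qquad \frac{\dd}{\dd(\sigma^2)}\E V(\sigma g)=-\frac\varkappa2.
\end{equation}
In particular, $\varkappa$ is $C$-Lipschitz in $\sigma$.

\begin{lemma}[Inserting one observation]\label{lem:insert}
We have $\E|\tr J(\sigma g)/n-\varkappa|\le C/\sqrt n$. For a fresh pair $(x,y)$, put $u:=x^\top\theta(\sigma g)$ and
\[
 \mathcal I:=n\Big(\min_\theta\big\{\Phi(\theta)+\sigma g^\top\theta+n^{-1}L_y(x^\top\theta)\big\}-V(\sigma g)\Big).
\]
Then $0\le\mathcal I\le L_y(u)$, and the insertion moves the minimizer by at most $(2L_y(u)/(\lambda n))^{1/2}$. If $\varkappa\ge\kappa/4$, then $\E|\mathcal I-e_y(u;\varkappa)|=o(1)$.
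\end{lemma}
\begin{proof}
For a standard Gaussian vector $\mathsf Z$ and a Lipschitz vector field $f$, the second-order Stein identity \citep{BellecZhang} states that $\E(\mathsf Z^\top f-\operatorname{div}f)^2=\E|f|^2+\E\tr((\nabla f)^2)$. It gives $\E(g^\top\theta+\sigma\tr J/n)^2\le C/n$. Also $\Var(g^\top\theta)\le\E|\theta-\sigma Jg|^2/n\le C/n$. This proves the first claim. The next two follow by evaluating the new objective at the old minimizer, using $L_y\ge0$ and strong convexity.

Put $H(h):=|x^\top J(h)x/n-\varkappa|$. The first claim and Assumption~\ref{ass:Q} give $\E H(\sigma g)=o(1)$. Given $x$, the law of $\sigma g+rx/n$ has a density with respect to that of $\sigma g$, with second moment $\exp(r^2|x|^2/(\sigma^2n))$. Fix $A$. On $\{|x|^2\le An\}$, both $H$ and this moment are bounded for $|r|\le A$. By Cauchy--Schwarz,
\[
 \E\Big[\ind_{\{|x|^2\le An\}}\int_{-A}^AH(\sigma g+rx/n)\,\dd r\Big]=o(1).
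\]
The concave function $\chi(r):=n(V(\sigma g+rx/n)-V(\sigma g))$ has a Lipschitz derivative, and $\chi'(0)=u$. By Fubini's theorem, almost surely $\chi''(r)=-x^\top J(\sigma g+rx/n)x/n$ for almost every $r$. As $|x|^2/n$ is tight, it follows that $\chi(r)-ru+\varkappa r^2/2\to0$ in probability, uniformly on bounded intervals.

Fenchel duality gives
\[
 \mathcal I=\sup_r\{\chi(r)-L_y^\ast(r)\},\qquad e_y(u;\varkappa)=\sup_r\{ru-\varkappa r^2/2-L_y^\ast(r)\}.
\]
The second objective is $\varkappa$-strongly concave. Its maximizer $r_0=\xi_y(u;\varkappa)$ is tight by \eqref{eq:moreau}. Suppose $|\chi(r)-ru+\varkappa r^2/2|\le t<\varkappa/4$ on $[r_0-1,r_0+1]$. Then the first objective is larger at $r_0$ than at both endpoints. By concavity its supremum is taken in this interval, so $|\mathcal I-e_y(u;\varkappa)|\le t$. This gives convergence in probability. Both variables lie in $[0,L_y(u)]$, so Assumption~\ref{ass:loss} gives convergence in $L^1$.
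\end{proof}

\begin{lemma}[The response concentrates]\label{lem:conc}
Let $\Phi=\Phi_0+n^{-1}\sum_{i\le k}\ell_i$, where $k\le n$ and $(\Phi_0,\sigma)$ is deterministic and admissible. The response, as a function of the observations, satisfies $\E|\varkappa-\E\varkappa|=o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal I_i$ be the cost of inserting observation $i$ when all the others are present. These costs are uniformly integrable, by Lemma~\ref{lem:insert} and Assumption~\ref{ass:loss}. Let $\E_i$ denote conditioning on the first $i$ observations. The martingale differences of $\bar V:=\E_gV(\sigma g)$ are $n^{-1}(\E_i-\E_{i-1})\mathcal I_i$. Splitting each cost at height $A$ gives
\[
 \E|\bar V-\E\bar V|\le A/\sqrt n+2\max_i\E(\mathcal I_i-A)_+.
\]
So the left side is $o(1)$. Apply this at $\sigma^2$ and $\sigma^2+s$. By \eqref{eq:response}, $\E|\varkappa-\E\varkappa|\le Cs+o(1)/s$ for every small $s>0$.
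\end{proof}

\section{Transport along the path}\label{app:transport}
We allow an auxiliary variable $v$, which will later carry a subgradient. Fix $\epsilon\in(0,1)$ and let $0\le j\le k\le(1-\epsilon)n$. Let $\Psi$ be a deterministic proper closed function of $\omega=(\theta,v)\in\R^p\times\R^{p'}$, where $p'\ge0$. Suppose that $\Psi-|v|^2/2$ is convex and that $|\theta|\le M+1$ on its domain. For $j\le i\le k$, let $\omega_i=(\theta_i,v_i)$ minimize
\[
 \cE_i(\omega):=\Psi(\omega)+\frac1n\sum_{j<l\le i}\ell_l(\theta)+Q_i(\theta),
\]
and put
\[
 \phi_i:=\E\min\cE_i,\qquad \kappa_i:=-\E[g^\top\theta_i]/\sigma_i,\qquad d_i:=\E\fd(\theta_i)+|\kappa_i-\kappa|.
\]

\begin{proposition}[Transport]\label{prop:transport}
There are $C,d_\circ>0$ such that $d_j\le d_\circ$ implies
\[
 \Wass_1(\Law(\omega_k),\Law(\omega_j))+d_k+\Big|\phi_k-\phi_j-\frac{k-j}n\E\cH(\theta_j,\kappa)\Big|\le Cd_j+o(1).
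\]
The constants and the $o(1)$ term may depend on $\epsilon$, but not on $\Psi,p',j,k$.
\end{proposition}
\begin{proof}
Each $\cE_i$ is $\lambda$-strongly convex, with $\lambda:=\epsilon/K$. After minimizing over $v$, Appendix~\ref{app:response} applies with constants depending on $\epsilon$.

\emph{One step.} If $j\le i<k$ and $\kappa_i\in[\kappa/2,2\kappa]$, we claim that
\begin{equation}\label{eq:step}
 n(\phi_{i+1}-\phi_i)=\E\cH(\theta_i,\kappa_i)+o(1).
\end{equation}
First insert observation $i+1$. The response $\varkappa$ given the earlier observations has mean $\kappa_i$, and $\E|\varkappa-\kappa_i|=o(1)$ by Lemma~\ref{lem:conc}. The event $\{\varkappa<\kappa/4\}$ contributes $o(1)$, since conditional expected losses on $B_{M+1}$ are bounded. Off this event, apply Lemma~\ref{lem:insert} and the bound $|\partial_te_y|\le L_y/t$. The expected insertion cost is therefore $\E e_y(x^\top\theta_i;\kappa_i)+o(1)$.

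Next increase the index $t$ of $Q_t$ continuously from $i$ to $i+1$. We have
\[
 n\,\partial_tQ_t(\theta)=-\frac\nu2|\theta|^2+\eta^\top\theta-\frac{\beta^2}{2\sigma_t}g^\top\theta.
\]
Throughout, the minimizer stays within $C/\sqrt n$ of $\theta_i$ in $L^2$, by Lemma~\ref{lem:insert} and strong convexity. The envelope theorem now gives \eqref{eq:step}.

\emph{Two perturbations.} Let $s>0$ be small, and let $f$ be a $1$-Lipschitz function of $\omega$. Consider the sup-convolution \citep{LasryLions}
\[
 f_s(\omega):=\sup_{\omega'}\Big\{f(\omega')-\frac\lambda{4s}|\omega-\omega'|^2\Big\}.
\]
It is $1$-Lipschitz, $0\le f_s-f\le s/\lambda$, and $sf_s+\lambda|\cdot|^2/4$ is convex. The first perturbation replaces every $\cE_i$ by the $\lambda/2$-strongly convex function $\cE_i+sf_s$. Mark perturbed quantities with a superscript $s$. Strong convexity gives
\begin{equation}\label{eq:pert1}
 |\omega_i^s-\omega_i|\le2s/\lambda,\qquad \phi_i^s-\phi_i=s\E f(\omega_i)+O(s^2).
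\end{equation}
The second perturbation instead replaces every $\sigma_t^2$ by $\sigma_t^2+s$. By \eqref{eq:response},
\begin{equation}\label{eq:pert2}
 |\omega_i^s-\omega_i|\le Cs|g|,\qquad \phi_i^s-\phi_i=-s\kappa_i/2+O(s^2).
\end{equation}
In both cases $|\kappa_i^s-\kappa_i|\le Cs$, and the proof of \eqref{eq:step} applies to the perturbed problem. If $|\kappa_i-\kappa|\le\kappa/4$, then \eqref{eq:gradH} gives
\begin{equation}\label{eq:Hdiff}
 |\E\cH(\theta_i^s,\kappa_i^s)-\E\cH(\theta_i,\kappa_i)|\le Cs\,d_i+Cs^2+o(1).
\end{equation}
Here we used that $\fd$ is Lipschitz and bounded on $B_{M+1}$, so that $\E[\fd(\theta_i)|g|]\le Cd_i+o(1)$.

\emph{Closing the estimate.} Put $\Theta_i:=\Wass_1(\Law(\omega_i),\Law(\omega_j))+|\kappa_i-\kappa_j|$. Since $\fd$ is Lipschitz, $d_i\le d_j+C\Theta_i$. Suppose $|\kappa_l-\kappa|\le\kappa/4$ for $j\le l<i$. Sum \eqref{eq:step} for the perturbed and unperturbed problems, subtract, and use \eqref{eq:pert1}--\eqref{eq:Hdiff}. Dividing by $s$ and taking the supremum over $f$ gives
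\[
 \Theta_i\le\frac Cn\sum_{j\le l<i}(d_j+\Theta_l)+Cs+\frac{o(1)}s.
\]
The $o(1)$ term does not depend on $s$, so we may take $s$ to be its square root. The discrete Gr\"onwall inequality gives $\Theta_i\le Cd_j+o(1)$. For small $d_\circ$ and large $n$ this implies $|\kappa_i-\kappa|\le\kappa/4$. By induction, the bound holds for all $i\le k$. The estimate for $\phi_k-\phi_j$ follows from \eqref{eq:step}, because $\cH$ is Lipschitz on $B_{M+1}\times[\kappa/2,2\kappa]$.
\end{proof}

From now on, set
\begin{equation}\label{eq:path}
 F_k:=R+\iota_{B_M}+\frac1n\sum_{i\le k}\ell_i,\qquad \theta_k:=\argmin(F_k+Q_k),\qquad S_k:=-\nabla Q_k(\theta_k)\in\partial F_k(\theta_k).
\end{equation}
We have $\E|\theta_\ast|\le\sqrt2K$ and $\Var|\theta_\ast|\le C/n$. So $F_0$ is proper and $|\theta_\ast|\le2K$ with probability tending to one. Since $\theta_0=\theta_\ast$ whenever $|\theta_\ast|\le M$, we also get $\|\theta_0-\theta_\ast\|_{L^2}\to0$. Lemma~\ref{lem:start} and \eqref{eq:cal} then give $d_0\to0$. By Proposition~\ref{prop:transport} with $\Psi=F_0$, uniformly in $k\le(1-\epsilon)n$,
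\begin{equation}\label{eq:pathlaw}
 \Wass_1(\Law(\theta_k),\Law(\theta_\ast))+d_k\to0,\qquad \Pp(|\theta_k|\le M-1)\to1.
\end{equation}

\section{Transport of subgradients and growth}\label{app:gaps}
For a proper closed convex $f$ with domain in $B_M$, define the Fenchel gap
\[
 D_f(\vartheta;u):=f(\vartheta)+f^\ast(u)-u^\top\vartheta\ge0.
\]
It is convex in $\vartheta$ and $2M$-Lipschitz in $u$ where finite. If $u\in\partial f(\theta)$, it equals $f(\vartheta)-f(\theta)-u^\top(\vartheta-\theta)$. Call a family $X_{n,\delta}$ \emph{negligible} if $\lim_{\delta\downarrow0}\limsup_n\Pp(|X_{n,\delta}|>t)=0$ for every $t>0$.

\begin{lemma}[Transfer]\label{lem:transfer}
Suppose the losses are differentiable. Fix $\epsilon>0$ and sequences $j\le k\le(1-\epsilon)n$. For $\delta>0$, put
\[
 \theta^\delta:=\argmin_{|\theta|\le M+1}\Big\{e_{F_j}(\theta;\delta)+\frac1n\sum_{j<i\le k}\ell_i(\theta)+Q_k(\theta)\Big\},\qquad u^\delta:=\nabla e_{F_j}(\theta^\delta;\delta).
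\]
On an extended probability space there is $\tilde g\sim N(0,I/n)$, independent of the first $j$ observations, with the following property. Let $(\tilde\theta_j,\tilde S_j)$ be given by \eqref{eq:path} with $\tilde g$ in place of $g$. Then
\[
 |\theta^\delta-\theta_k|+|\theta^\delta-\tilde\theta_j|+|u^\delta-\tilde S_j|
\]
is negligible. Moreover, there is a negligible $X$ such that, for all $\vartheta$ in the domain of $F_0$,
\begin{equation}\label{eq:transfer}
 D_{F_k}(\vartheta;S_k)\ge D_{F_j}(\vartheta;u^\delta)+\frac1n\sum_{j<i\le k}D_i(\vartheta)-X,
\end{equation}
where $D_i(\vartheta):=\ell_i(\vartheta)-\ell_i(\theta^\delta)-\nabla\ell_i(\theta^\delta)^\top(\vartheta-\theta^\delta)\ge0$.
\end{lemma}
\begin{proof}
Condition on the first $j$ observations, and write $\E_j$ for the conditional expectation. We apply Proposition~\ref{prop:transport} to
\[
 \Psi:=F_j\qquad\text{and}\qquad \Psi^\delta(\theta,v):=F_j(\theta-\sqrt\delta v)+|v|^2/2+\iota_{B_{M+1}}(\theta).
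\]
Denote the objectives by $\cE_i$ and $\cE_i^\delta$. The minimizer of $\cE_i^\delta$ has the form $(\theta_i^\delta,\sqrt\delta u_i^\delta)$, where $u_i^\delta=\nabla e_{F_j}(\theta_i^\delta;\delta)\in\partial F_j(\theta_i^\delta-\delta u_i^\delta)$. Thus $(\theta_k^\delta,u_k^\delta)=(\theta^\delta,u^\delta)$. For $\Psi$, the conditional value of $d_j$ is $o_\Pp(1)$, by \eqref{eq:pathlaw} and Lemma~\ref{lem:conc}.

\emph{Comparison at step $j$.} Put $\nu_i:=(1-i/n)\nu$, and first omit the constraint in $\Psi^\delta$. With $u=u_j^\delta$ and $\theta'=\theta_j^\delta-\delta u$, the two optimality conditions give
\[
 (u-S_j)+\nu_j(\theta'-\theta_j)=-\nu_j\delta u.
\]
The two terms on the left have nonnegative inner product, by monotonicity of $\partial F_j$. So each has norm at most $\nu_j\delta|u|$. For small $\delta$ this gives $|u|\le2|S_j|\le C(1+|g|)$. Hence, on $\{|g|\le2\sqrt K\}$, the constraint is inactive and
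\begin{equation}\label{eq:stepj}
 |\theta_j^\delta-\theta_j|+|u_j^\delta-S_j|\le C\delta.
\end{equation}
Both $\theta_j^\delta$ and $\theta_j$ are always bounded. The conditional value of $d_j$ for $\Psi^\delta$ is therefore at most $C\delta+o_\Pp(1)$.

Put $\Delta_i:=\min\cE_i-\min\cE_i^\delta$. Evaluating $\cE_i^\delta$ at $(\theta_i,0)$ gives
\begin{equation}\label{eq:Delta}
 \Delta_i\ge\frac{\nu_i}2|\theta_i-\theta_i^\delta|^2.
\end{equation}
Also $\Psi^\delta(\theta,v)\ge F_j(\theta_j)+S_j^\top(\theta-\theta_j)-\delta|S_j|^2/2$, so $\Delta_j\le\delta|S_j|^2/2$.

\emph{Comparison at step $k$.} Subtract the value estimates of Proposition~\ref{prop:transport} for the two problems, and use \eqref{eq:stepj}. This gives $\E_j\Delta_k\le C\delta+o_\Pp(1)$. So $\Delta_k$ is negligible, and so is $|\theta^\delta-\theta_k|$ by \eqref{eq:Delta}.

The Wasserstein estimate for $\Psi^\delta$ gives a conditional coupling of step $k$ with a copy of step $j$, such that
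\[
 \E_j\big[|\theta^\delta-\tilde\theta_j^\delta|+\sqrt\delta\,|u^\delta-\tilde u_j^\delta|\big]\le C\delta+o_\Pp(1).
\]
Choose the coupling measurably in the conditioned observations, and let $\tilde g$ be the Gaussian vector that generates the copy. Together with \eqref{eq:stepj} for the copy, this proves the first assertion.

Finally, suppose $|\theta^\delta-\theta_k|<1$. Then the constraint is inactive, so
\begin{equation}\label{eq:kkt}
 u^\delta+\frac1n\sum_{j<i\le k}\nabla\ell_i(\theta^\delta)+\nabla Q_k(\theta^\delta)=0.
\end{equation}
Expand $F_j$ at $\theta^\delta-\delta u^\delta$ and the other terms at $\theta^\delta$. This gives
\[
 \cE_k(\vartheta)=\min\cE_k^\delta+\frac\delta2|u^\delta|^2+D_{F_j}(\vartheta;u^\delta)+\frac1n\sum_{j<i\le k}D_i(\vartheta)+\frac{\nu_k}2|\vartheta-\theta^\delta|^2.
\]
On the other hand, $\cE_k(\vartheta)=\min\cE_k+D_{F_k}(\vartheta;S_k)+\nu_k|\vartheta-\theta_k|^2/2$. So \eqref{eq:transfer} holds with $X:=\Delta_k+C|\theta^\delta-\theta_k|$. When $|\theta^\delta-\theta_k|\ge1$, set $X:=+\infty$.
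\end{proof}

\section{Absence of flat directions}\label{app:flat}
In this appendix Assumption~\ref{ass:curv}(b) holds. Put $\zeta:=U-\kappa\xi$, which is bounded in $L^2$. Gaussian integration by parts gives $1-\nu\kappa=\E[(1+\kappa L_y''(\zeta))^{-1}]$. Hence there is a constant $c>0$ with
\begin{equation}\label{eq:gap}
 \nu\kappa\le1-6c.
\end{equation}
Fix this $c$, and put $m_1:=\lceil(1-3c)n\rceil$ and $m:=\lfloor(1-c)n\rfloor$.

\subsection{The flat set of the penalty}
\begin{lemma}[Volume bound]\label{lem:volume}
There is $C$ such that, for each fixed $\tau\in(0,1)$, with probability tending to one,
\[
 \vol\big(\{\vartheta:D_{F_0}(\vartheta;S_0)\le\tau^2\}+B_\tau\big)\le C^n\tau^{p-(1-5c)n}\vol(B_1).
\]
\end{lemma}
\begin{proof}
We parametrize the graph of $\partial F_0$ as in \citet{Minty}. Let
\[
 \Pi(h):=\argmin_\theta\{F_0(\theta)+\nu|\theta|^2/2-h^\top\theta\},\qquad h_0:=\eta-\beta g.
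\]
Then $\theta_0=\Pi(h_0)$, $S_0=h_0-\nu\theta_0$, and $0\preceq\nu\nabla\Pi\preceq I$. By Lemma~\ref{lem:insert}, \eqref{eq:pathlaw} and \eqref{eq:gap}, the event
\[
 \Omega:=\{\nu\tr\nabla\Pi(h_0)\le(1-5c)n,\ |g|\le2\sqrt K\}
\]
has probability tending to one.

The map $\Xi(h):=h-(1-\tau)\nu\Pi(h)$ is Lipschitz and injective. Since $1-(1-\tau)t\ge\tau^t$ for $t\in[0,1]$, we have $\det\nabla\Xi(h_0)\ge\tau^{(1-5c)n}$ on $\Omega$. The density of $h_0$ is at most $e^{n/(2\beta^2)}/\vol(B_1)$, as one sees by integrating it over $\eta+B_1$. By the area formula, for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:area}
 \E[\ind_\Omega\,\varphi(\Xi(h_0))]\le\frac{C^n\tau^{-(1-5c)n}}{\vol(B_1)}\int\varphi.
\end{equation}
For a constant $C_1$, define
\[
 \mathcal A_u:=\{\vartheta:|\nu\vartheta+u|\le C_1,\ |\vartheta-\Pi(\nu\vartheta+u)|\le C_1\tau\}.
\]
The shear $(\vartheta,u)\mapsto(\vartheta,\nu\vartheta+u)$ preserves volume. Hence $\int\vol(\mathcal A_u)\,\dd u=C_1^{2p}\tau^p\vol(B_1)^2$.

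We claim that on $\Omega$ the set in the statement lies in $\mathcal A_{\Xi(h_0)}$, for a $C_1$ independent of $\tau$. Let $D_{F_0}(\vartheta_0;S_0)\le\tau^2$, and put $\vartheta_1:=\Pi(\nu\vartheta_0+S_0)$. Then
\[
 F_0(\vartheta_1)\ge F_0(\vartheta_0)+S_0^\top(\vartheta_1-\vartheta_0)-\tau^2,\qquad S_0+\nu(\vartheta_0-\vartheta_1)\in\partial F_0(\vartheta_1).
\]
Together these give $\nu|\vartheta_0-\vartheta_1|^2\le\tau^2$. Also $|\Xi(h_0)-S_0|=\tau\nu|\theta_0|\le C\tau$, the map $\Pi$ is $1/\nu$-Lipschitz, and $\vartheta_0,S_0$ are bounded on $\Omega$. The claim follows. Apply \eqref{eq:area} to $\varphi(u)=\vol(\mathcal A_u)$, and use Markov's inequality with an extra factor $2^n$.
\end{proof}

\subsection{Dependence of the minimizer on one observation}
Let $\Psi$ be deterministic, proper, closed and convex, with domain in $B_{M+1}$. Let $\theta^+$ minimize $\Psi+n^{-1}\sum_{i\le m}\ell_i+Q_m$. We consider events determined by $\theta^+$ and the $m$ observations.

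\begin{lemma}[Contiguity]\label{lem:contiguity}
There is a nondecreasing function $\varpi$ with $\varpi(0+)=0$, independent of $n$ and $\Psi$, with the following property. For each $i\le m$ there is a law $\Pp_i^\perp$ under which $|\theta^+|\le M+1$, and $(x_i,y_i)$ has its usual law and is independent of $\theta^+$ and the other observations jointly. For every event $E$,
\[
 \Pp(E)\le\varpi(\Pp_i^\perp(E)),\qquad \Pp_i^\perp(E)\le\varpi(\Pp(E)).
\]
\end{lemma}
\begin{proof}
Write $(x,y):=(x_i,y_i)$ and $\sigma:=\sigma_m$. Let $\theta^-(z)$ be the minimizer with observation $i$ removed and $g$ replaced by $z$. Following \citet[Lemma~F.2]{ZLTL}, set
\[
 r(z):=L_y'(x^\top\theta^-(z)),\qquad \mathcal T(z):=z-\frac{r(z)}{\sigma n}x.
\]
The optimality conditions show that $\theta^+=\theta^-(z)$ when $g=\mathcal T(z)$.

The map $\mathcal T$ preserves each line parallel to $x$. Along such a line, $x^\top\theta^-$ is nonincreasing in the direction of $x$, and $\theta^-$ is $\sigma/(c\nu)$-Lipschitz. So $\mathcal T$ is locally Lipschitz on the line, with slope
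\[
 1\le\mathsf s(z)\le1+L_y''(x^\top\theta^-(z))\frac{|x|^2}{c\nu n}.
\]
In particular it is a bijection. Given the observations, $z:=\mathcal T^{-1}(g)$ therefore has density
\[
 \Lambda=\mathsf s(z)\exp\Big(\frac{r(z)\,x^\top z}\sigma-\frac{r(z)^2|x|^2}{2\sigma^2n}\Big)
\]
with respect to $N(0,I/n)$. Define $\Pp_i^\perp$ by instead drawing $z\sim N(0,I/n)$ independently of the observations and setting $\theta^+:=\theta^-(z)$.

We check that $\log\Lambda$ is uniformly tight under both laws. The variables $|x|^2/n$ and $L_y(0)$ are tight. Since $L_y(\pm1)\ge0$, we have $|L_y'(0)|\le L_y(0)+1/(2c_L(1))$. So it suffices that $x^\top\theta^-(z)$ and $x^\top z$ are tight. Under $\Pp_i^\perp$ this follows from independence. Under $\Pp$, the variable $u:=x^\top\theta^-(g)$ is tight, and Lemma~\ref{lem:insert} gives
\[
 |x^\top\theta^+-u|\le C\big(L_y(u)|x|^2/n\big)^{1/2}.
\]
So $x^\top\theta^-(z)=x^\top\theta^+$ is tight, and then so is $x^\top z=x^\top g+r(z)|x|^2/(\sigma n)$.

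For every $A$ we have $\Pp(E)\le\Pp(\Lambda>A)+A\Pp_i^\perp(E)$ and $\Pp_i^\perp(E)\le\Pp_i^\perp(\Lambda<1/A)+A\Pp(E)$. Optimizing over $A$ gives $\varpi$.
\end{proof}

\subsection{Growth at an interior step}
\begin{proposition}[No long flat direction]\label{prop:rigid}
For all $r,\varsigma\in(0,1)$ there is $\gamma>0$ such that
\[
 \limsup_{n\to\infty}\Pp\big(\diam\{\vartheta:D_{F_m}(\vartheta;S_m)\le\gamma\}>r\big)\le3\varsigma.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:transfer} with $j=0$ and $k=m$. Then $u^\delta$ is a deterministic function of $\theta^\delta$. Lemma~\ref{lem:contiguity} applies to $\theta^+=\theta^\delta$, with $\varpi$ independent of $\delta$. Let $\mathcal G_i$ be the $\sigma$-field generated by $\theta^\delta$ and the first $i$ observations.

\emph{Step 0: constants.} Choose $T$ with
\[
 (M+1)^2/T^2\le c_0/2,\qquad \varpi((M+1)^2/T^2)\le c\varsigma/2.
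\]
Call $i\le m$ \emph{good} if $|x_i^\top\theta^\delta|\le T$. By Chebyshev's inequality under $\Pp_i^\perp$, an index fails to be good with probability at most $c\varsigma/2$. So, with probability at least $1-\varsigma$, at most $cn/2$ indices are not good.

Symmetrization and contraction give $\E\sup_{|z|\le1}n^{-1}\sum_{i\le m}|x_i^\top z|\le1+2\sqrt K$. Put $b:=(1+2\sqrt K)/\varsigma$. With probability at least $1-\varsigma$,
\begin{equation}\label{eq:l1}
 \frac1n\sum_{i\le m}|x_i^\top z|\le b|z|\qquad\text{for all }z.
\end{equation}
Choose $c_1>0$ with $\varpi(2\varpi(c_1)/c_0)\le\varsigma/2$, and put $c_2:=cc_1/8$. Choose $\varrho\in(0,1)$ with
\begin{equation}\label{eq:varrho}
 2\varrho+\frac{(1+2b)\varrho}{c_0c_2}\le\frac r2.
\end{equation}
We then choose small constants in the following order: $a>0$ as required in Steps 2 and 3, then $\tau\le\varrho$ as required in Step 1, and then $\gamma:=c_L(T+1)\tau^2/16$. Last, we let $n\to\infty$ and then $\delta\downarrow0$.

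Define the $\mathcal G_0$-measurable convex body
\[
 \mathcal C:=\{\vartheta:D_{F_0}(\vartheta;u^\delta)\le\tau^2/2\}-\theta^\delta+B_\tau\subset B_{2M+2}.
\]
The gap $D_{F_0}(\cdot\,;u^\delta)$ vanishes at $\theta^\delta-\delta u^\delta$, and $\delta u^\delta$ and $u^\delta-\tilde S_0$ are negligible. So Lemmas~\ref{lem:transfer} and~\ref{lem:volume} give, with probability tending to one in the ordered limit,
\begin{equation}\label{eq:body}
 B_{\tau/2}\subset\mathcal C,\qquad \vol(\mathcal C)\le C^n\tau^{p-(1-5c)n}\vol(B_1),\qquad X\le\gamma.
\end{equation}

\emph{Step 1: each observation removes volume.} Define the $\mathcal G_i$-measurable objects
\[
 \mathcal U_i(z):=\frac1\tau\sum_{l\le i,\ l\text{ good}}|x_l^\top z|,\qquad
 \mathcal Z_i:=\int_{\mathcal C}e^{-\mathcal U_i(z)}\dd z,\qquad
 \pi_i(\dd z):=\frac{\ind_{\mathcal C}(z)e^{-\mathcal U_i(z)}}{\mathcal Z_i}\dd z.
\]
Let $P_i$ project onto the eigenvectors of $\Cov(\pi_i)$ with eigenvalue at least $a^2/n$. Call $i$ \emph{typical} if $x_i^\top P_{i-1}x_i\ge\tr P_{i-1}-an/2$. Under $\Pp_i^\perp$ this fails with probability at most $2q_n/a$. By Lemma~\ref{lem:contiguity}, with probability tending to one, at most $cn/2$ indices are not typical. On the events listed so far, at least $(1-4c)n$ indices $i\le m_1$ are both good and typical.

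We claim that, on these events, $\tr P_i<an$ for some $i<m_1$. Suppose not. For a good and typical $i\le m_1$, the variable $x_i^\top z$ is log-concave under $\pi_{i-1}$, with variance at least $a^3/2$. A log-concave density on $\R$ is bounded by the inverse of its standard deviation \citep[Lemma~5.5]{LV}. Hence
\[
 \frac{\mathcal Z_i}{\mathcal Z_{i-1}}=\int e^{-|x_i^\top z|/\tau}\pi_{i-1}(\dd z)\le3\tau a^{-3/2}.
\]
The other ratios are at most one. If $3\tau a^{-3/2}\le1$, then \eqref{eq:l1} and \eqref{eq:body} give
\[
 (\tau/2)^pe^{-bn/2}\le\frac{\mathcal Z_{m_1}}{\vol(B_1)}\le C^n\tau^{p-(1-5c)n}(3\tau a^{-3/2})^{(1-4c)n}.
\]
So $\tau^c$ is bounded below by a positive constant that depends on $a$ and $b$ but not on $\tau$. Taking $\tau$ small enough proves the claim.

\emph{Step 2: a small net.} Let $\mathcal S:=\{z\in\mathcal C:\mathcal U_{m_1}(z)\le n\}$. Take $i<m_1$ with $\tr P_i<an$, put $P':=I-P_i$, and let $\bar z$ be the mean of $\pi_i$. Since $\tr(P'\Cov(\pi_i))\le Ka^2$, the set
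\[
 A:=\{z\in\mathcal C:|P'(z-\bar z)|\le\sqrt{2K}\,a\}
\]
has $\pi_i(A)\ge1/2$. Put $t:=3\sqrt K\,a/\varrho$, and require $t\le1/2$.

Let $z_1,\dots,z_N\in\mathcal S$ have $P'$-projections at mutual distance greater than $\varrho$. The sets $(1-t)A+tz_l$ lie in $\mathcal C$. They are disjoint, because $t\varrho>2\sqrt{2K}\,a$. By convexity and nonnegativity, $\mathcal U_i((1-t)z+tz_l)\le\mathcal U_i(z)+tn$. So each of these sets has $\pi_i$-measure at least $(1-t)^pe^{-tn}/2$. It follows that $N\le2e^{(2K+1)tn}$.

The set $P_i\mathcal S$ has a $\varrho$-net of size at most $(C/\varrho)^{an}$. Combining the two components, $\mathcal S$ is covered by balls of radius $2\varrho$ with centers in a set $\mathcal N\subset\mathbb Q^p\setminus\{0\}$, where
\[
 |\mathcal N|\le2e^{Can/\varrho}\le2e^{c_2n/2}
\]
for small enough $a$. To make $\mathcal N$ measurable with respect to $\mathcal G_{m_1}$, take the first covering set of size at most $2e^{c_2n/2}$ in a fixed enumeration, and the empty set if there is none.

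\emph{Step 3: the reserved observations.} We use a conditional form of the small-ball method \citep{KM}. For $z\in\mathbb Q^p\setminus\{0\}$, let $E_i(z)$ be the event that $i$ is good and $|x_i^\top z|\ge c_0|z|$. Call $i\in(m_1,m]$ \emph{degenerate} if $\Pp(E_i(z)\mid\mathcal G_{i-1})<c_1$ for some such $z$. In that case let $z^{(i)}$ be the first one in a fixed enumeration.

The event $E:=\{i\text{ degenerate}\}\cap E_i(z^{(i)})$ has $\Pp(E)\le c_1$. By \eqref{eq:smallball} and the choice of $T$,
\[
 \Pp_i^\perp(E)\ge\frac{c_0}2\Pp_i^\perp(i\text{ degenerate}).
\]
Using Lemma~\ref{lem:contiguity} in both directions gives $\Pp(i\text{ degenerate})\le\varpi(2\varpi(c_1)/c_0)\le\varsigma/2$. As $m-m_1\ge cn$, the number $N_0$ of nondegenerate indices is at least $cn/2$ with probability at least $1-\varsigma$.

Let $N(z):=\sum_{m_1<i\le m}\ind_{E_i(z)}$. Degeneracy of $i$ is $\mathcal G_{i-1}$-measurable, so successive conditioning gives
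\[
 \E\big[e^{-N(z)+c_1N_0/2}\mid\mathcal G_{m_1}\big]\le1.
\]
Hence $\Pp(N(z)\le c_2n,\ N_0\ge cn/2\mid\mathcal G_{m_1})\le e^{-c_2n}$. By a union bound, outside an event of probability $\varsigma+o(1)$,
\begin{equation}\label{eq:netlower}
 \frac1n\sum_{i\text{ good}}|x_i^\top z'|\ge c_0c_2|z'|\qquad\text{for all }z'\in\mathcal N.
\end{equation}

\emph{Step 4: conclusion.} Work on the intersection of the above events. Let $D_{F_m}(\vartheta;S_m)\le\gamma$, and put $z:=\vartheta-\theta^\delta$. By \eqref{eq:transfer},
\[
 D_{F_0}(\vartheta;u^\delta)+\frac1n\sum_{i\le m}D_i(\vartheta)\le2\gamma\le\frac{\tau^2}2.
\]
So $z\in\mathcal C$. Put $t_i:=|x_i^\top z|$. For good $i$, we have $D_i(\vartheta)\ge\frac12c_L(T+1)\min(t_i^2,t_i)$. Also $t_i\le\tau/2+(2/\tau)\min(t_i^2,t_i)$. The choice of $\gamma$ therefore gives $n^{-1}\sum_{i\text{ good}}t_i\le\tau$, and so $z\in\mathcal S$.

Take $z'\in\mathcal N$ with $|z-z'|\le2\varrho$. By \eqref{eq:l1} and \eqref{eq:netlower}, $c_0c_2|z'|\le\tau+2b\varrho$. Then \eqref{eq:varrho} gives $|z|\le r/2$. The exceptional probability is at most $3\varsigma$ in the ordered limit, and the event in the statement does not depend on $\delta$.
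\end{proof}

\section{The main theorem and its consequences}\label{app:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r,\varsigma\in(0,1)$. We claim there is $\gamma>0$ such that, for every small fixed $\epsilon$ and $k:=\lfloor(1-\epsilon)n\rfloor$, with probability at least $1-3\varsigma-o(1)$,
\begin{equation}\label{eq:growth}
 D_{F_k}(\vartheta;S_k)\ge3\gamma\qquad\text{whenever }|\vartheta-\theta_k|=r.
\end{equation}
Under Assumption~\ref{ass:curv}(a), take $\gamma=r^2/(6K)$. Under (b), apply Proposition~\ref{prop:rigid} with $r/2$, and call the resulting height $4\gamma$. For $\epsilon<c$, Lemma~\ref{lem:transfer} with $j=m$ gives
\[
 D_{F_k}(\cdot\,;S_k)\ge D_{F_m}(\cdot\,;\tilde S_m)-\gamma
\]
with probability tending to one as $n\to\infty$ and then $\delta\downarrow0$. The pairs $(F_m,\tilde S_m)$ and $(F_m,S_m)$ have the same law. So the set $\{D_{F_k}(\cdot\,;S_k)\le3\gamma\}$, which contains $\theta_k$, has diameter at most $r/2$ with the required probability. In both cases $\gamma$ does not depend on $\epsilon$.

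By \eqref{eq:pathlaw} we may assume $|\theta_k|\le M-1$, so the sphere in \eqref{eq:growth} lies in $B_M$. On that sphere, since the losses are nonnegative,
\[
 F(\vartheta)-F(\theta_k)\ge D_{F_k}(\vartheta;S_k)-\Big(|S_k|+\frac1n\sum_{i>k}\ell_i(\theta_k)\Big).
\]
The observations $i>k$ are independent of $\theta_k$. By \eqref{eq:Q} and Assumption~\ref{ass:loss}, the term in parentheses has mean at most $C\sqrt\epsilon$, with $C$ independent of $\epsilon$. For all small $\epsilon$, it is at most $\gamma$ with probability at least $1-\varsigma$. Then $F\ge F(\theta_k)+2\gamma$ on the sphere, and by convexity also outside it. Since $F$ is closed, with probability at least $1-4\varsigma-o(1)$,
\begin{equation}\label{eq:localize}
 \emptyset\ne\cM(0)\subset\cM(\gamma)\subset\theta_k+B_r
\end{equation}
in the normalized variables.

As $r$ and $\varsigma$ are arbitrary, minimizers exist with probability tending to one, and $\diam\cM(\gamma_n)\to0$ in probability for every $\gamma_n\to0$. By \eqref{eq:pathlaw}, we can couple $\theta_k$, together with the sample, to a copy of $\theta_\ast$ at distance $o_\Pp(1)$. Letting $r$ and $\varsigma$ decrease slowly with $n$ gives one coupling under which all of $\cM(0)$ is within $o_\Pp(1)$ of that copy. The diameter bound extends this to $\cM(\gamma_n)$.

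Under (a), let $\theta^\circ$ minimize $R$. Since $\eta-\beta g-\nu\theta_\ast\in\partial R(\theta_\ast)$, we have $|\theta^\circ-\theta_\ast|\le K|\eta-\beta g-\nu\theta_\ast|$. Taking expectations gives $|\theta^\circ|\le C$. The minimizer $\hat\theta$ of $F$ satisfies $|\hat\theta-\theta^\circ|^2\le2Kn^{-1}\sum_i\ell_i(\theta^\circ)$, and the right side is uniformly integrable. So is $|\theta_\ast|^2$, by Gaussian concentration. Convergence in $L^2$ follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prediction}]
Part (i) follows from the coupling and $\Var f(W_\ast)\le C/n$. For (ii), the map $\theta\mapsto\E_{x,y}f_y(x^\top\theta)$ is Lipschitz by isotropy, so we can apply (i) and Lemma~\ref{lem:clt}. For classification, bound the error indicator above and below by Lipschitz ramps of width $t$. Given $(x,y)$, the density of $U$ is at most $K$, so the ramps change the prediction by $O(t)$. Then let $t\downarrow0$. In (iii), uniform integrability upgrades the coupling to $L^2$. This gives the moment statements and, with Lemma~\ref{lem:clt}, the conditional law.
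\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
(i) Put $\widehat S:=-n^{-1}\sum_{i\le n}\nabla\ell_i(\hat\theta)$. The normalized form of $\widehat G$ is $\hat g=(\eta-\nu\hat\theta-\widehat S)/\beta$. Take $k$ as in \eqref{eq:localize}, and apply Lemma~\ref{lem:transfer} with $j=0$. Its Gaussian vector satisfies $\tilde g=(\eta-\nu\tilde\theta_0-\tilde S_0)/\beta$.

Let $A$ be the norm in \eqref{eq:opnorm}. Nonnegativity and the Lipschitz derivative give $(L_y')^2\le2KL_y$. Whenever \eqref{eq:kkt} holds, we therefore have
\[
 |\widehat S-u^\delta|\le KA|\hat\theta-\theta^\delta|+\Big(\frac{2KA}n\sum_{i>k}\ell_i(\theta^\delta)\Big)^{1/2}+|\nabla Q_k(\theta^\delta)|.
\]
The vector $\theta^\delta$ is bounded and independent of the observations $i>k$. So the last two terms are $O_\Pp(\sqrt\epsilon)$, uniformly in $\delta$. On the event \eqref{eq:localize}, it follows that $|\hat g-\tilde g|$ is at most $O_\Pp(r+\sqrt\epsilon)$ plus a negligible term. Choose $r,\varsigma$ small, then $\epsilon$, then $\delta$. A diagonal argument gives the coupling.

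(ii) We return to the original coordinates. The optimality condition gives $\widehat W=W_\ast(\widehat G)$ whenever a minimizer exists. Put
\[
 h:=\sqrt n\,\eta_\ast-\beta_\ast G,\qquad s:=h-(\nu_\ast\Sigma_x+\lambda_2I)W_\ast\in\lambda_1\partial\|W_\ast\|_1,\qquad t(G):=W_\ast+s.
\]
The map $t$ is $C$-Lipschitz. Moreover $W_{\ast,j}=\sign(t_j)(|t_j|-\lambda_1)_+$, so $W_{\ast,j}$ and $s_j$ are $1$-Lipschitz functions of $t_j$.

Fix the coordinates of $G$ other than the $j$th. Minimizing \eqref{eq:surrogate} over the other coordinates of $w$ leaves $\psi(w_j)+\lambda_1|w_j|-h_jw_j$, with $\psi$ convex. The function $\psi(w_j)-(\nu_\ast(\Sigma_x)_{jj}+\lambda_2)w_j^2/2$ is an infimum of affine functions, hence concave. So $\psi'$ is $C$-Lipschitz, and $h_j=\psi'(W_{\ast,j})+s_j$ is a $C$-Lipschitz function of $t_j$. Conditionally, $h_j$ is Gaussian with variance at least $\beta_\ast^2/K$. Hence
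\[
 \Pp\big(\big||t_j|-\lambda_1\big|\le a\big)\le Ca\qquad\text{for all }a>0.
\]
The number of sign disagreements is at most
\[
 \#\big\{j:\big||t_j(G)|-\lambda_1\big|\le a\big\}+a^{-2}|t(\widehat G)-t(G)|^2.
\]
The first term has mean at most $Can$, and the second is $o_\Pp(n)$ by (i). Let $a\downarrow0$.

Finally, let $\lambda_2=0$. Almost surely no $|t_j|$ equals $\lambda_1$, so the support $I$ of $W_\ast$ and its signs are locally constant in $h$. Thus $\nabla_hW_\ast$ equals $(\nu_\ast(\Sigma_x)_{II})^{-1}$ on $I$ and vanishes elsewhere. This gives $|I|=\nu_\ast\tr(\Sigma_x\nabla_hW_\ast)$. On $\{|\theta_\ast|<M\}$, this trace is $\tr J$ for the problem $F_0+Q_0$. By Lemma~\ref{lem:insert} and \eqref{eq:pathlaw}, it equals $n\kappa_\ast+o_\Pp(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ls}]
Here $\xi=(U-y)/(1+\kappa_\ast)$, so \eqref{eq:calibration} depends only on the second moments of $(x,y)$. The given calibration therefore also serves for the Gaussian pairs. These satisfy Assumptions~\ref{ass:loss}, \ref{ass:Q} and~\ref{ass:curv}(b), since $\E y^2$ is bounded. Apply Theorem~\ref{thm:main} to both samples and glue the couplings along $G$.
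\end{proof}

\section{Necessity of the weak law for quadratic forms}\label{app:necessity}
\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Work in normalized variables, with $p\le Kn$. A symmetric contraction is a convex combination of matrices $P-(I-P)$, with $P$ an orthogonal projection. So, along a subsequence, there are projections $P$ and a constant $a>0$ with $\E|x^\top Px-\tr P|\ge4an$. As $x^\top Px$ has mean $\tr P$, this gives $\E(\tr P-x^\top Px)_+\ge2an$. Put
\[
 T:=K^2/a,\qquad A:=\{x^\top Px<\tr P,\ |x|^2\le Tn\},\qquad \pi:=\Pp(A),\qquad t:=\tr P/n.
\]
Since $\Pp(|x|^2>Tn)\le K/T$,
\begin{equation}\label{eq:deficit}
 \E[\ind_A\,x^\top Px]/n\le t\pi-a.
\end{equation}
In particular $t\ge a$ and $\pi\ge a/K$. Let $y$ be $\ind_A$ times an independent uniform sign. The loss is $1$-Lipschitz and $R(\theta)=\lambda_2|\theta|^2/2$, so Assumptions~\ref{ass:loss} and~\ref{ass:curv}(a) hold for $\lambda_2\ge1$. The implied constants below depend only on $a$ and $K$.

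\emph{The surrogate.} For any calibration, $\theta_\ast=\mu-\beta g/(\lambda_2+\nu)$, with $\beta\le1$, $\nu\le1/4$, and
\begin{equation}\label{eq:ridge}
 \lambda_2\mu=-\E[x\xi],\qquad \alpha=\frac{\beta\sqrt{p/n}}{\lambda_2+\nu},\qquad \kappa=\frac{p/n}{\lambda_2+\nu}.
\end{equation}
To find one, take $\mu=\eta=0$. Then $\E[x\xi]=0$, by the symmetry $(y,Z)\mapsto(-y,-Z)$. With $\zeta:=\prox_{\kappa L_y}(U)$, the quantities $\beta^2=\E L_y'(\zeta)^2$ and $\nu=\E[L_y''(\zeta)/(1+\kappa L_y''(\zeta))]$ are continuous in $(\alpha,\kappa)\in[0,K/\lambda_2]^2$. The last two formulas in \eqref{eq:ridge} map this square to itself, so Brouwer's theorem gives a solution.

Every solution of \eqref{eq:ridge} has $\|\zeta\|_{L^2}=O(1/\lambda_2)$. Hence $\beta^2$ and $\nu$ both equal $\pi/4+O(1/\lambda_2)$. For large fixed $\lambda_2$, the solution is therefore a regular calibration. For every calibration, Gaussian concentration gives
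\begin{equation}\label{eq:surrogatenorm}
 \lambda_2^2|P\theta_\ast|^2\ge t\pi/4-O(1/\lambda_2)-o_\Pp(1).
\end{equation}

\emph{The minimizer.} Replacing each loss by its tangent at zero gives the minimizer $\theta^{\rm lin}:=(2\lambda_2n)^{-1}\sum_iy_ix_i$. By \eqref{eq:deficit}, $\lambda_2^2\E|P\theta^{\rm lin}|^2\le(t\pi-a)/4$. The loss exceeds its tangent by an amount in $[0,y^2u^2/8]$. So strong convexity gives
\[
 \frac{\lambda_2}2\E|\hat\theta-\theta^{\rm lin}|^2\le\frac18\E[y_1^2(x_1^\top\theta^{\rm lin})^2]\le\frac{T^2+T}{32\lambda_2^2}.
\]
Therefore $\lambda_2^2\E|P\hat\theta|^2\le(t\pi-a)/4+O(\lambda_2^{-1/2})$. If $|\hat\theta-\theta_\ast|\to0$ in probability, then \eqref{eq:surrogatenorm} would give $\lambda_2^2\E|P\hat\theta|^2\ge t\pi/4-O(1/\lambda_2)-o(1)$. For large fixed $\lambda_2$ these two bounds are incompatible.
\end{proof}

\end{document}
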